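\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title[Self-similar blow up for a 1D Boussinesq model]{Self-similar blow up with an explicit profile for a 1D model of 2D Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kiselev and Yao introduced a 1D model of the inviscid 2D Boussinesq system and proved that some smooth, compactly supported solutions blow up in finite time. We determine the shape of such singularities. For every nonzero density that vanishes near the origin and is nondecreasing near the left end of its support, an open set of initial vorticities leads to asymptotically self-similar blow up. The limiting profile is explicit and independent of the data, and the density forms a cusp with exponent $1/3$. We also show that a solution of the model is global if and only if its density is zero.
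\end{abstract}

\maketitle

\section{Introduction}

The inviscid 2D Boussinesq system
\[
\partial_t\omega+(u\cdot\nabla)\omega=\partial_{x_1}\rho,\qquad
\partial_t\rho+(u\cdot\nabla)\rho=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega
\]
governs the vorticity and density of a buoyant fluid. It is closely related to the axi-symmetric 3D Euler equation, for which Luo and Hou \cite{LH} found numerically a singularity at a hyperbolic point on the boundary. Guided by this scenario and by the work of Kiselev and \v{S}ver\'ak \cite{KS}, Choi, Kiselev and Yao \cite{CKY} proposed the following model on $[0,1]$, with Dirichlet conditions for $\omega$ and $\rho$:
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho+u\partial_x\rho=0,\qquad \partial_t\omega+u\partial_x\omega=\partial_x\rho,\\[1mm]
u=-x\Omega,\qquad \Omega(t,x)=\displaystyle\int_x^1\frac{\omega(t,y)}{y}\,dy.
\end{cases}
\end{equation}
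All initial data below belong to $H^2_0((0,1))\times H^3_0((0,1))$. By \cite[Propositions 2.2 and 3.1]{CKY}, such data $(\omega_0,\rho_0)$ generate a unique maximal classical solution in $C([0,T);H_0^2\times H_0^3)$, and
\begin{equation}\label{bkm}
T<\infty\quad\Longrightarrow\quad\int_0^T\|\omega(t)\|_{L^\infty}\,dt=\infty.
\end{equation}

The main theorem of \cite{CKY} says that $T<\infty$ for some smooth, compactly supported data. Choi, Hou, Kiselev, Luo, \v{S}ver\'ak and Yao \cite[Section 3.3]{six} gave another proof, which applies when $\omega_0\ge0$ and $\rho_0$ increases on some interval. Both arguments are indirect, and neither gives a rate or a profile. Hou and Liu \cite{HouLiu} constructed, with computer assistance, exact self-similar solutions on the half-line. Their profiles are analytic, with density vanishing to finite order at the origin, and convergence of other solutions to them was observed numerically.

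Asymptotically self-similar blow up has been proved for the related Hou--Luo model by Chen, Hou and Huang \cite{CHH} and by Huang and Li \cite{HuangLi}. Nearly self-similar blow up for the Boussinesq system with boundary is due to Chen and Hou \cite{CH}. These works concern regular profiles that are nondegenerate at the origin. For data that are degenerate at the origin, the recent computations of Chen, Huang and Li \cite{CHL} indicate that singular profiles appear instead.

The data of \cite{CKY} vanish identically near the origin. Our goal is to describe the blow up in this most degenerate case. On the half-line, where the integral in \eqref{sys} extends to infinity, the model has the weak solution
\begin{equation}\label{exact}
\omega=x^{-1/3}\,\mathbf 1_{\{x>(T-t)^3\}},\qquad \rho=3\big(x^{1/3}-(T-t)\big)_+ .
\end{equation}
The idea that a truncated power law of this kind should guide the blow up is due to Hoang and Radosz \cite{HR}. They used it to control the vorticity up to the singular time in a model with a different Biot-Savart law, and they noted that the exponent depends on the model. We prove that smooth solutions of \eqref{sys} converge to \eqref{exact} after rescaling.

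Let $\phi_t$ be the flow of $u$. If $\rho_0\not\equiv0$ vanishes near the origin, set
\[
x_*=\min\operatorname{supp}\rho_0,\qquad X(t)=\phi_t(x_*).
\]

\begin{defn}
The solution has \emph{cubic blow up} if $T<\infty$ and the following hold.
\begin{enumerate}
\item[(i)] As $t\to T$, we have $X(t)=(T-t)^3e^{o(\sqrt{|\ln(T-t)|})}$, and all limit points of $(T-t)\|\omega(t)\|_{L^\infty}$ lie in $[1,6]$.
\item[(ii)] As $t\to T$,
\begin{align*}
(T-t)\,\omega(t,X(t)y)&\to y^{-1/3}\mathbf 1_{\{y>1\}}&&\text{in }L^q_{\rm loc}([0,\infty))\text{ for all }q<\infty,\\
\frac{(T-t)^2}{X(t)}\,\rho(t,X(t)y)&\to 3(y^{1/3}-1)_+&&\text{locally uniformly on }[0,\infty).
\end{align*}
\item[(iii)] The density stays bounded in $C^\gamma([0,1])$ for every $\gamma<1/3$. The functions $\omega,\rho,u$ have locally uniform limits on $(0,1]$ at time $T$, and as $x\to0$,
\[
\rho(T,x)=x^{1/3}e^{o(\sqrt{|\ln x|})},\qquad u(T,x)^2=(3+o(1))\,x\rho(T,x).
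\]
\end{enumerate}
\end{defn}

In particular, $1/3$ is the exact H\"older threshold for the density. Here is our main result.

\begin{thm}\label{main}
Let $\rho_0\not\equiv0$ vanish near the origin and be nondecreasing in a neighborhood of $x_*$. There is a compactly supported $\bar\omega_0\ge0$ in $H_0^2$, smooth if $\rho_0$ is smooth, such that the solution of \eqref{sys} has cubic blow up whenever $\|\omega_0-\bar\omega_0\|_{L^\infty}\le1$.
\end{thm}

This covers every density used in the construction of \cite{CKY}, however flat it is at $x_*$. If the density has a slightly rounded corner at $x_*$, the vorticity need not be adapted to it. It only has to be large.

\begin{thm}\label{large}
For each $B\ge2$ there is $M_0$ with the following property. Suppose that $M\ge M_0$, that $x_1\in[1/B,1-1/B]$, and that
\begin{enumerate}
\item[(a)] $|\omega_0|,|\omega_0'|\le BM$ on $[0,1]$, and $\omega_0(x_1)\ge M$;
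\item[(b)] $|\rho_0'|\le B$ on $[0,1]$, $|\rho_0''|\le B$ on $[x_1,1]$, and $\rho_0'(x_1)\ge1/B$;
\item[(c)] $\rho_0=0$ on $[0,x_1-(\ln M)^{-2}]$, and $\rho_0'\ge0$ on $[0,x_1]$.
\end{enumerate}
Then the solution has cubic blow up. Moreover, for fixed $B$ and $M\to\infty$,
\[
T=(1+o(1))\,\frac{\ln\ln M}{\max_{[x_*,1]}\omega_0}.
\]
\end{thm}

We also determine exactly which solutions are global. This takes only a small addition to the argument of \cite{six}.

\begin{thm}\label{all}
A solution of \eqref{sys} is global if and only if $\rho_0\equiv0$.
\end{thm}

The idea behind Theorems \ref{main} and \ref{large} is that three scale invariant ratios of the solution satisfy a closed system. Two of them obey Lotka--Volterra equations along characteristics, and the third obeys an ODE in space. The solution \eqref{exact} corresponds to an equilibrium of this system. We derive the system and prove Theorem \ref{all} in Section \ref{s2}. In Section \ref{s3} we prove a scale invariant energy inequality near the equilibrium. It tolerates deviations of order one in a thin layer, and this lets us compare a smooth solution with a discontinuous profile. In Section \ref{s4} we show that large vorticity drives the solution close to the equilibrium. No computer assistance is used.

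We do not classify all the singularities given by Theorem \ref{all}. Nor do we claim that $X(t)/(T-t)^3$ converges, which is why the length scale in (ii) is $X(t)$.

\section{Equations along characteristics}\label{s2}

We use logarithmic coordinates, as in \cite{six}. Label the characteristics by $\xi\ge0$ and put
\[
Z(t,\xi)=-\ln\phi_t(e^{-\xi}),\quad J=Z_\xi>0,\quad w(\xi)=\omega_0(e^{-\xi}),\quad f(\xi)=e^{-\xi}\rho_0'(e^{-\xi}).
\]
From now on $\omega$, $\Omega$ and $g=\partial_x\rho$ are regarded as functions of $(t,\xi)$, unless the argument $x$ is displayed. Subscripts denote derivatives in these variables. Since $\rho$ is transported, \eqref{sys} becomes
\begin{equation}\label{lag}
Z_t=\Omega,\qquad \Omega_\xi=J_t=\omega J,\qquad \omega_t=g=\frac{fe^Z}{J},
\end{equation}
with $Z=\Omega=0$ at $\xi=0$, and $J=1$, $\omega=w$ at $t=0$. These equations show that time derivatives of all orders exist and are continuous. Differentiating them, we get
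\begin{gather}
g_t=(\Omega-\omega)g,\qquad \Omega_{t\xi}=(\omega^2+g)J,\qquad \Omega_{tt\xi}=(\Omega g+2\omega g+\omega^3)J,\label{lag2}\\
(2\Omega\omega-\omega^2-2g)_t=2\Omega_t\,\omega.\label{inv}
\end{gather}
The second identity in \eqref{lag2} is \cite[Lemma 4.1]{CKY}.

\begin{proof}[Proof of Theorem \ref{all}]
If $\rho_0\equiv0$, then $\|\omega\|_{L^\infty}$ is conserved, and $T=\infty$ by \eqref{bkm}. Otherwise, since $\rho_0(0)=\rho_0(1)=0$, we have $f\ge c>0$ on some interval $[\xi_1,\xi_2]$ of length $\ell>0$. Write $\langle\cdot\rangle$ for the average over this interval, and let $Q=\langle\ln J\rangle$. This is a local version of the entropy in \cite{six}.

Whatever the sign of $\omega$, we have $Z(t,\xi)\ge\int_{\xi_1}^\xi J$. Jensen's inequality then gives
\[
\langle Z\rangle\ge\langle(\xi_2-\xi)J\rangle\ge\ell e^{Q-1},\qquad
Q_{tt}=\langle fe^Z/J\rangle\ge c\exp\big(\ell e^{Q-1}-Q\big)\ge c_1(1+e^Q)
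\]
for some $c_1>0$. Suppose that $T=\infty$. Then $Q_t$ and $Q$ tend to $+\infty$. Multiplying by $Q_t$ and integrating, we find $Q_t^2\ge c_1e^Q$ for large $t$. Hence $e^{-Q/2}$ reaches zero in finite time, a contradiction.
\end{proof}

Where $\omega$ and $\Omega$ are positive, define
\[
a=\frac{3\omega}{\Omega},\qquad k=\frac{3g}{\omega\Omega},\qquad \delta=\frac{3\Omega_t}{\Omega^2}-1,\qquad v=(v_1,v_2)=(a-1,k-1).
\]
On the support of \eqref{exact} we have $v=0$ and $\delta=0$. Along each characteristic we use $s=Z/3$ as a new time, and a dot denotes $\partial_s=(3/\Omega)\partial_t$. From \eqref{lag} and \eqref{lag2},
\begin{gather}
\dot a=a(k-1-\delta),\qquad \dot k=k(2-a-k-\delta),\qquad
\delta_\xi=\frac{aJ}{3}(v_1+v_2-2\delta),\label{LV}\\
\dot J=aJ,\qquad \dot\Omega=(1+\delta)\Omega,\qquad
\Big(\frac3\Omega\Big)_t=-(1+\delta),\qquad \Omega_\xi=\frac{aJ}{3}\,\Omega.\label{aux}
\end{gather}
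We will work in the triangle
\[
\Delta=\{(a,k):\ a>0,\ k\ge0,\ a+2k\le6\}.
\]
The last inequality is equivalent to $2\Omega\omega-\omega^2-2g\ge0$. By \eqref{inv}, it persists along a characteristic as long as $\omega$, $\Omega$ and $\Omega_t$ are positive.

\section{A criterion for cubic blow up}\label{s3}

Assume that $\rho_0\not\equiv0$ vanishes near the origin. Let $\xi_*=-\ln x_*$ and $\Omega_*(t)=\Omega(t,\xi_*)$.

\begin{prop}\label{crit}
There is an absolute constant $\eta\in(0,1/4)$ with the following property. Let $0\le t_0<T$ and $I=[\xi_0,\xi_*]$ with $0<\xi_0<\xi_*$. Assume that
\begin{enumerate}
\item[(H1)] at time $t_0$ we have $\Omega>0$ and $(a,k)\in\Delta$ on $I$, and $\int_I|v|^2J\,d\xi\le\eta^2$;
\item[(H2)] with $T_1=\min\{T,\ t_0+5/\Omega_*(t_0)\}$, the vorticity is bounded on $[0,T_1)\times[0,\xi_0]$, and
\[
0<\Omega(t,\xi_0)\le\Omega_*(t_0),\qquad|\delta(t,\xi_0)|\le\eta\qquad\text{for }t_0\le t<T_1.
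\]
\end{enumerate}
Then $T\le t_0+4/\Omega_*(t_0)$, and the solution has cubic blow up.
\end{prop}

We assume (H1) and (H2) throughout this section, and write $R=[t_0,T_1)\times I$. By (H1), $f\ge0$ and $\omega(t_0,\cdot)>0$ on $I$. Thus $g\ge0$ and $\omega>0$ on $R$. The functions $\Omega$ and $\Omega_t$ are positive at $\xi_0$ by (H2), and they increase with $\xi$ by \eqref{lag} and \eqref{lag2}. It follows that $(a,k)\in\Delta$ on all of $R$, and that $J$ and $\Omega$ increase with $t$ there.

We first prove two lemmas about a single characteristic. Their constants are absolute. Put
\[
E(v)=v_1^2+v_1v_2+v_2^2 .
\]

\begin{lem}\label{lyap}
There are $r>0$ and a polynomial $G(v)$ such that, whenever $v$ lies in the ellipse $\mathcal E=\{E\le r^2\}$, we have $|v|\le1/4$, $E/2\le G\le2E$, and
\begin{gather}
\dot E\le-\tfrac12E+C\delta^2,\label{Edot}\\
\dot G+aG+3a\delta(v_1+v_2)\le a\delta^2.\label{Gdot}
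\end{gather}
\end{lem}

\begin{proof}
By \eqref{LV}, $\dot v=V-\delta W$, where $V=(av_2,-k(v_1+v_2))$ and $W=(a,k)$. The linear part of $V$ is $V_1=(v_2,-v_1-v_2)$. Its eigenvalues are $\lambda=(-1+i\sqrt3)/2$ and $\bar\lambda$. Direct computation gives
\[
V_1\cdot\nabla E=-E,\qquad W\cdot\nabla E=3(v_1+v_2)+O(|v|^2).
\]
This implies \eqref{Edot} for small $r$. It also shows that $V\cdot\nabla E+aE$ is a homogeneous cubic polynomial.

We remove this cubic by a Poincar\'e normal form step. On homogeneous cubics, the operator $P\mapsto V_1\cdot\nabla P+P$ has eigenvalues $1+j\lambda+(3-j)\bar\lambda$, $0\le j\le3$. They all have real part $-1/2$, so the operator is invertible. Hence there is a homogeneous cubic $P$ such that $G_0=E+P$ satisfies
\[
|V\cdot\nabla G_0+aG_0|\le C_0E^2,\qquad |W\cdot\nabla G_0-3a(v_1+v_2)|\le C_0E
\]
for $|v|\le1/4$.

Set $G=G_0+NE^2$ with $N=2C_0+(C_0+1)^2$. Note that $V\cdot\nabla(E^2)+aE^2=-E^2+O(|v|^5)$ and $W\cdot\nabla(E^2)=O(|v|^3)$. For small $r$, the left side of \eqref{Gdot} is therefore at most
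\[
\big(C_0-\tfrac N2\big)E^2+(C_0+1)|\delta|E\le\tfrac12\delta^2\le a\delta^2 .
\]
The remaining assertions hold after decreasing $r$.
\end{proof}

Characteristics near $\xi_*$ have very small $f$, and they can stay outside $\mathcal E$ for an arbitrarily long time $s$. The next lemma shows that they are stretched only by a bounded factor while they wait.

\begin{lem}\label{part}
There are $\varepsilon_0\in(0,1/4]$ and $c,C>0$ such that the following holds. Fix $\xi\in I$ and $\bar t\le T_1$, and suppose that $|\delta(t,\xi)|\le\varepsilon_0$ on $[t_0,\bar t)$. Then, on this time interval:
\begin{enumerate}
\item[(a)] Once $v$ enters $\mathcal E$, it stays there. Until it enters, $J(t)\le CJ(t_0)$. If $f(\xi)>0$ and $Z\to\infty$ as $t\to\bar t$, then $v$ does enter $\mathcal E$.
\item[(b)] We have
\begin{equation}\label{one}
c\,(J|v|^2)(t)+\int_{t_0}^ta\Omega J\Big[\delta(v_1+v_2)-\frac{\delta^2}3\Big]dt'\le C\,(J|v|^2)(t_0).
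\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Invariance of $\mathcal E$ follows from \eqref{Edot} if $\varepsilon_0$ is small. Since $\dot J=aJ$, we need to bound $\int a\,ds$ up to the entrance time. We divide the orbit into three successive stages, some of which may be empty.

The first stage lasts until $k\ge1/4$. During it $\dot a\le-a/2$, so $\int a\,ds\le12$. Also $\dot k\ge k(3/2-a)$. If $f(\xi)>0$, then $k>0$, and so this stage has finite length in $s$.

The second stage lasts until $a\ge1/4$. During it $\dot k\ge k(3/2-k)$. Thus $k$ remains at least $1/4$, and it exceeds $11/8$ after an absolute time $S_0$. From then on $\dot a\ge a/8$. This stage therefore has finite length, and on it $\int a\,ds\le S_0/4+2$.

The third stage starts in the compact set $K=\Delta\cap\{a,k\ge1/4\}$. When $\delta\equiv0$, Volterra's function $a-\ln a+k-\ln k$ has derivative $-(k-1)^2$. By LaSalle's principle, $(1,1)$ is then globally asymptotically stable in the open quadrant, and so it attracts $K$ uniformly. Choose $S_1$ such that all these unperturbed orbits from $K$ lie in $\{E\le r^2/2\}$ at time $S_1$. If $\varepsilon_0$ is small, Gronwall's inequality shows that the actual orbit enters $\mathcal E$ within time $S_1$. Here $\int a\,ds\le6S_1$.

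(b) While $v\in\mathcal E$, inequality \eqref{Gdot} says that
\[
(JG)_t+a\Omega J\big[\delta(v_1+v_2)-\delta^2/3\big]\le0.
\]
This proves \eqref{one} if $v(t_0)\in\mathcal E$. Otherwise $|v(t_0)|$ is bounded below by an absolute constant. Now $a\Omega J=3J_t$, and $v$ and $\delta$ are bounded. By (a), both terms on the left of \eqref{one} are at most $CJ(t_0)$ up to the entrance time. After that time we use the last display.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
\textbf{Step 1.} We prove the energy inequality. By \eqref{LV} and \eqref{aux},
\begin{equation}\label{ids}
(\Omega\delta^2)_\xi=a\Omega J\Big[\frac23\delta(v_1+v_2)-\delta^2\Big],\qquad
(\Omega^2\delta)_\xi=\frac{aJ}3\,\Omega^2(v_1+v_2).
\end{equation}
Integrate the second identity from $\xi_0$ and apply the Cauchy--Schwarz inequality. Since $\int_{\xi_0}^\xi\frac{aJ}3\Omega^4\le\Omega(t,\xi)^4/4$ and $a\le6$, we get
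\begin{equation}\label{sup}
|\delta(t,\xi)|\le\eta+\Big(\int_I|v|^2J\,d\xi'\Big)^{1/2}\qquad\text{on }R.
\end{equation}
In particular, $|\delta|\le2\eta$ at time $t_0$.

Suppose that $|\delta|\le\varepsilon_0$ on $[t_0,t]\times I$. By the first identity in \eqref{ids}, the integrand in \eqref{one} equals $\frac32(\Omega\delta^2)_\xi+\frac72\delta^2\Omega_\xi$. By (H2), $\int_{t_0}^t(\Omega\delta^2)(t',\xi_0)\,dt'\le5\eta^2$. Integrating \eqref{one} over $I$, we obtain
\begin{equation}\label{energy}
\int_I(|v|^2J)(t,\xi)\,d\xi+\int_{t_0}^t(\Omega\delta^2)(t',\xi_*)\,dt'
+\int_{t_0}^t\!\int_I\delta^2\,\Omega_\xi\,d\xi\,dt'\le C_1\eta^2
\end{equation}
with an absolute constant $C_1\ge1$. Fix $\eta$ so that $(1+\sqrt{C_1})\eta<\varepsilon_0$. By \eqref{sup} and continuity, the bounds $|\delta|\le\varepsilon_0$ and \eqref{energy} hold for all $t\in[t_0,T_1)$.

It follows that $(3/\Omega_*)_t\le-3/4$. Hence $T_1\le t_0+4/\Omega_*(t_0)$, which forces $T_1=T$. In the rest of the proof, constants may depend on the solution.

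\smallskip
\noindent\textbf{Step 2.} We find which characteristics reach the origin. For $\xi\ge\xi_*$ the vorticity does not depend on time. For $\xi\le\xi_0$ it is bounded by (H2), and on $I$ we have $0<\omega\le2\Omega$. Thus
\begin{equation}\label{upper}
\|\omega(t)\|_{L^\infty}\le C+2\Omega_*(t).
\end{equation}
By \eqref{bkm} and monotonicity, $\Omega_*\to\infty$ as $t\to T$. On any characteristic in $I$ along which $\Omega\to\infty$, \eqref{aux} gives
\begin{equation}\label{rate}
\frac3\Omega=\int_t^T(1+\delta)\,dt',\qquad \frac{12}5\le(T-t)\Omega\le4,\qquad Z\to\infty .
\end{equation}
In particular $X(t)\to0$.

We claim that $\Omega(\cdot,\bar\xi)$ is bounded for each $\bar\xi\in[\xi_0,\xi_*)$. If not, \eqref{rate} holds on all of $[\bar\xi,\xi_*]$, and so
\[
\frac13\int_{\bar\xi}^{\xi_*}aJ\,d\xi=\ln\frac{\Omega_*(t)}{\Omega(t,\bar\xi)}\le\ln\frac53.
\]
By the definition of $x_*$, we have $f>0$ on a subset of $[\bar\xi,\xi_*]$ of positive measure. There $v$ enters $\mathcal E$ by Lemma \ref{part}, so $aJ\to\infty$. This contradicts Fatou's lemma and proves the claim.

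Consequently $\omega$ is bounded on $[0,T)\times[0,\bar\xi]$ for every $\bar\xi<\xi_*$. By \eqref{lag} and \eqref{lag2}, so are $J$, $1/J$, $Z$, $g$, $\Omega$, $\Omega_t$ and $\Omega_{tt}$. Hence $Z,J,\omega,g,\Omega$ extend continuously to $t=T$ for $\xi<\xi_*$. By monotone convergence, $\int_IJ(T,\xi)\,d\xi=\infty$, so $Z(T,\cdot)$ maps $[0,\xi_*)$ onto $[0,\infty)$. This gives the locally uniform limits in (iii), and also that of $\partial_x\rho$. Moreover $\rho(T,x)\to0$ as $x\to0$.

\smallskip
\noindent\textbf{Step 3.} We show that
\begin{equation}\label{dzero}
\delta\to0\quad\text{as }\Omega\to\infty,\text{ uniformly on }R.
\end{equation}
On $R$ we have $\omega\le2\Omega$ and $g\le\omega\Omega$, so \eqref{lag2} gives $0\le\Omega_{tt\xi}\le C\Omega^2\Omega_\xi$. Since $\Omega_{tt}$ is bounded at $\xi_0$ and $\Omega\ge\Omega(t_0,\xi_0)>0$, we get $|\Omega_{tt}|\le C\Omega^3$. Together with the definition of $\delta$ and \eqref{LV}, this yields
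\[
|\delta_t|\le C\Omega,\qquad|\delta_\xi|\le C(\ln\Omega)_\xi .
\]

Suppose that $|\delta|\ge2\beta>0$ at a point $(t,\xi)\in R$ where $\Omega=A$. For a small $c\in(0,1/2)$ independent of $A$, we then have $|\delta|\ge\beta$ at all points $(t',\xi')\in R$ with
\[
t-c/A\le t'\le t,\qquad(1-c)\,\Omega(t',\xi)\le\Omega(t',\xi')\le\Omega(t',\xi).
\]
Here $\Omega(t',\xi)\in[A/2,A]$ by \eqref{aux}. For large $A$ this region meets neither $t'=t_0$ nor $\xi'=\xi_0$, since $\Omega$ is bounded there. It therefore contributes at least $\beta^2c^2/2$ to the double integral in \eqref{energy}. But the region lies in $\{\Omega\ge A/4\}$, and the integral over that set tends to zero as $A\to\infty$. So $A$ is bounded in terms of $\beta$, which proves \eqref{dzero}.

By \eqref{rate} and \eqref{dzero},
\begin{equation}\label{three}
(T-t)\,\Omega_*(t)\to3.
\end{equation}
On the characteristic $\xi_*$ we have $\int\delta^2ds<\infty$ by \eqref{energy}. Thus $\dot\Omega=(1+\delta)\Omega$ gives $\ln\Omega_*=s+o(\sqrt s)$. Since $X=e^{-3s}$, this and \eqref{three} prove the formula for $X$ in (i).

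\smallskip
\noindent\textbf{Step 4.} We prove convergence to the profile. First, for each $\beta>0$ there is $A$ such that $|v|\le\beta$ at all points of $R$ where $J\ge A$. Indeed, by Lemma \ref{part}(a) and $\dot J\le6J$, the characteristic has by then spent time at least $S=\frac16\ln(A/C)$ in $\mathcal E$, measured in $s$. During the last $S/2$ units of this time, $\Omega\ge\Omega(t_0,\xi_0)e^{3S/8}$. So \eqref{Edot} and \eqref{dzero} make $E$ as small as we wish when $A$ is large.

Fix $y_1>1$. The points $x=X(t)y$ with $1\le y\le y_1$ have labels in an interval $[\xi(t),\xi_*]$, and $\xi(t)\to\xi_*$ by Step 2. Since $|dy|/y=J\,|d\xi|$, the set of those $y$ where $|v|>\beta$ has measure at most $y_1A(\xi_*-\xi(t))$. As $v$ is bounded, $v\to0$ in $L^q([1,y_1],dy)$ for every $q<\infty$. By \eqref{aux} and \eqref{three},
\[
(T-t)\,\Omega=(T-t)\,\Omega_*\exp\Big(-\frac13\int_1^ya\,\frac{dy'}{y'}\Big)\to3y^{-1/3}
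\]
uniformly on $[1,y_1]$. Now use $\omega=a\Omega/3$ and $\partial_x\rho=ak\Omega^2/9$. For $x\le X(t)$ the density is zero and the vorticity is bounded. This proves (ii). The lower bound for $\|\omega\|_{L^\infty}$ in (i) follows from (ii), and the upper bound follows from \eqref{upper} and \eqref{three}.

\smallskip
\noindent\textbf{Step 5.} It remains to describe the cusp. Write $z=-\ln x$, so that $dz=J\,d\xi$ and $\partial_z\ln\Omega=(1+v_1)/3$. By \eqref{energy}, $|\ln\Omega-z/3|\le C+C\sqrt z$ on $R$. Hence $|\partial_x\rho|\le C_\gamma x^{\gamma-1}$ on $[0,T)\times(0,1]$ for every $\gamma<1/3$. This gives the H\"older bound.

At time $T$, Fatou's lemma shows that $v$ is square integrable in $z$ near infinity. Therefore $\ln\Omega=z/3+o(\sqrt z)$. Integrating $\partial_x\rho=ak\Omega^2/9$ from the origin, we find
\[
\rho(T,x)=\frac{x\,\Omega(T,x)^2}{9}\int_0^\infty(ak)(z+\sigma)\,
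\exp\Big(-\frac\sigma3+\frac23\int_z^{z+\sigma}v_1\Big)d\sigma .
\]
The inner integral is bounded in absolute value by $\sqrt\sigma\,\|v\|_{L^2(z,\infty)}$, and $|ak-1|\le C|v|$. So the outer integral tends to $3$ as $z\to\infty$. Since $u=-x\Omega$, this completes the proof of (iii).
\end{proof}

\section{Examples of cubic blow up}\label{s4}

The system \eqref{sys} and the notion of cubic blow up are invariant under the scaling
\begin{equation}\label{scale}
(\omega,\rho)(t,x)\mapsto(M^{-1}\omega,M^{-2}\rho)(t/M,x).
\end{equation}
Thus large vorticity is equivalent to small density. A solution with small density follows for a long time the flow with $\rho=0$, for which $Z$ equals
\[
Z^0(t,\xi)=\int_0^\xi e^{w(\xi')t}\,d\xi'.
\]
The passage from this flow to the regime of Proposition \ref{crit} is described by a traveling wave of \eqref{lag}. We construct the wave first.

\begin{lem}\label{wave}
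The system
\[
\bar p''=e^{\theta+\bar H-\bar p},\qquad\bar H'=e^{\bar p}-1
\]
has a solution on an interval $(-\infty,\theta_\infty)$ such that $\bar p,\bar p',\bar H$ are positive and are $O(e^\theta)$ as $\theta\to-\infty$. Put
\[
Y=\theta+\bar H,\qquad\bar a=\frac{3\bar p'}{Y'}=\frac{3Y''}{(Y')^2},\qquad
\bar k=\frac{3\bar p''}{\bar p'Y'},\qquad\bar v=(\bar a-1,\bar k-1).
\]
There are $\theta_0<\theta_1<\theta_\infty$ such that
\begin{equation}\label{choice}
|\bar v|\le\frac\eta2\ \text{ on }[\theta_0,\theta_1],\qquad
\int_{\theta_0}^{\theta_1}|\bar v|^2Y'\,d\theta\le\frac{\eta^2}2,\qquad
h:=\theta_1-\theta_0\ge\frac6{Y'(\theta_1)}.
\end{equation}
\end{lem}

\begin{proof}
Consider the integral equations
\[
\bar p(\theta)=\int_{-\infty}^\theta(\theta-\sigma)e^{\sigma+\bar H-\bar p}\,d\sigma,\qquad
\bar H(\theta)=\int_{-\infty}^\theta(e^{\bar p}-1)\,d\sigma.
\]
Substituting the second into the first gives a contraction on the set $0\le\bar p\le2e^\theta$, in the norm $\sup_{\theta\le-L}e^{-\theta}|\bar p|$, if $L$ is large. Extend the fixed point to a maximal solution. The positivity statements are clear, and $Y'=e^{\bar p}>1$. Also $Y\to\infty$ as $\theta\to\theta_\infty$. Otherwise $\theta_\infty$ would be finite and $\bar p''$ bounded, and the solution could be continued.

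The functions $Z=Y$, $J=\Omega=Y'$, $\omega=\bar p'$, evaluated at $t+\xi$, satisfy \eqref{lag} with $f=1$. For them $1+\delta=\bar a$. So in the time $s=Y/3$, \eqref{LV} reads
\[
\dot{\bar a}=\bar a(\bar k-\bar a),\qquad\dot{\bar k}=\bar k(3-2\bar a-\bar k).
\]
The function $2(\bar a-\ln\bar a)+\bar k-\ln\bar k$ has derivative $-2\bar v_1^2-\bar v_2^2$. Hence $\bar v\to0$ as $s\to\infty$, and $\int^\infty|\bar v|^2ds<\infty$. This gives the first two conditions in \eqref{choice} for $\theta_0$ close to $\theta_\infty$ and any $\theta_1>\theta_0$.

Since $\partial_s\ln Y'=\bar a\to1$, we may choose $\theta_1$ with $Y'(\theta_1)=4Y'(\theta_0)$. Then $(3/Y')'=-\bar a$ gives $9/Y'(\theta_1)=\int_{\theta_0}^{\theta_1}\bar a\,d\theta\le3h/2$.
\end{proof}

Now consider a sequence of initial data with $x_*>0$, together with a sequence of real numbers $n\to\infty$. The number $n$ will be the time at which the density starts to act. Define
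\[
Z_n=Z^0(n,\xi_*),\qquad\Lambda=Z^0_t(n,\xi_*),\qquad F=\Lambda^{-2}fe^{Z_n-wn},
\]
and introduce the coordinates
\[
\tau=\Lambda(t-n),\qquad\zeta=Z^0(n,\xi)-Z_n,\qquad\theta=\tau+\zeta .
\]

\begin{prop}\label{approach}
Assume that, for a constant $B$ independent of $n$,
\begin{enumerate}
\item[(A1)] $\xi_*\le B$, $|w|\le B$, $|F|\le e^{Bn}$ and $e^{n/2}\le Z_n\le B\Lambda$;
\item[(A2)] $w\ge e^{-n}$ and $0\le F\le B$ for $-n^2\le\zeta\le0$, and $\int_{-n^2}^0e^\zeta|F-1|\,d\zeta\to0$.
\end{enumerate}
Then for large $n$ the solution has cubic blow up, and $T=n+o(1)$.
\end{prop}

\begin{proof}
Constants in this proof depend only on $B$. By (A1), $\Lambda$ is comparable to $Z_n$, and $Z_n\le e^{Cn}$. Put $p=\ln J-wt$ and $H=Z-Z^0$. Then
\begin{equation}\label{dict}
\omega=w+\Lambda p_\tau,\qquad g=\Lambda^2p_{\tau\tau},\qquad Z_\zeta=e^{w(t-n)+p},
\end{equation}
and \eqref{lag} becomes
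\begin{equation}\label{pH}
p_{\tau\tau}=Fe^{Z^0-Z_n-w(t-n)}\,e^{H-p},\qquad H_\zeta=e^{w(t-n)}(e^p-1).
\end{equation}
Here $p=p_\tau=0$ at $t=0$, and $H=0$ at $\xi=0$. We work on the set $\mathcal D$ of points with $0\le t<T$ and $\xi\ge0$ that lie in
\[
\{\tau\le\theta_1,\ \zeta\le0\}\ \cup\ \{\tau\le\theta_1+h,\ \zeta\le-h\}.
\]
This set is preserved when $t$ or $\xi$ is decreased, and $\theta\le\theta_1$ on it. Let $\mathcal N$ be the part of $\mathcal D$ where $\tau,\zeta\ge-n^2$. Let $\mathcal F$ be the part where $\tau\le-n^2$ or $\zeta\le-n^2$.

\smallskip
\noindent\textbf{Step 1.} We show that the density is negligible on $\mathcal F$. For $|\tau|\le n^2$ we have $e^{w(t-n)}=1+O(n^2/\Lambda)$. Hence, for $|\tau|\le n^2$ and $-n^2\le\zeta\le0$,
\begin{equation}\label{free}
Z^0=Z_n+\theta+o(1),\qquad Z^0_t=\Lambda+O(n^2),\qquad c\Lambda\le Z^0_{tt}\le C\Lambda .
\end{equation}
For the last bound we used $\Lambda^2/Z_n\le Z^0_{tt}(n,\xi_*)\le B^2Z_n$.

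The function $Z^0$ is increasing in $\xi$ and convex in $t$, and $Z^0(0,\xi_*)\le B$. So \eqref{free} implies $Z^0-Z_n\le-n^2+C$ on $\mathcal F$. The coefficient of $e^{H-p}$ in \eqref{pH} is then at most $e^{-n^2+Cn}$ in absolute value. The variables $\tau$ and $\zeta$ range over intervals of length at most $e^{Cn}$. Integrating \eqref{pH} as long as $|H-p|\le1$, and using continuity in time, we obtain
\begin{equation}\label{far}
|H|+|p|+|p_\tau|+|p_{\tau\tau}|\le e^{-n^2/2}\qquad\text{on }\mathcal F.
\end{equation}

Recall that
\begin{equation}\label{Oz}
\Omega_\zeta=\omega Z_\zeta,\qquad\Omega_{t\zeta}=(\omega^2+g)Z_\zeta .
\end{equation}
By \eqref{dict} and \eqref{far}, $\Omega-Z^0_t$ and $\Omega_t-Z^0_{tt}$ are $o(1)$ on $\mathcal F$. Thus
\begin{equation}\label{side}
\Omega=(1+o(1))\Lambda,\qquad0<\Omega_t\le C\Lambda\qquad\text{on }\mathcal N\cap\{\zeta=-n^2\}.
\end{equation}

For labels with $-n^2\le\zeta\le0$ we have $f\ge0$. Hence $p\ge0$, $g\ge0$ and $\omega\ge e^{-n}$ on $\mathcal N$. By \eqref{Oz} and \eqref{side}, also $\Omega\ge\Lambda/2$ and $\Omega_t>0$ on $\mathcal N$. At $\tau=-n^2$, \eqref{far} gives $\omega\le2B$ and $g\le\Lambda^2e^{-n^2/2}$, so that $2\Omega\omega-\omega^2-2g>0$. By \eqref{inv},
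\begin{equation}\label{tri}
(a,k)\in\Delta\qquad\text{on }\mathcal N.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We compare the solution on $\mathcal N$ with the wave, evaluated at $\theta=\tau+\zeta$. Suppose that $|H-\bar H|\le1$ on $\mathcal N$ up to some time. Let $m(\theta)$ be the supremum of $|H-\bar H|$ over the points of $\mathcal N$ up to that time with $\tau+\zeta\le\theta$. Set $m(\theta)=0$ if there are no such points.

Since $p,\bar p\ge0$, equations \eqref{pH} and \eqref{free} give
\[
|p_{\tau\tau}-\bar p''|\le Ce^\theta\big(|F-1|+o(1)+m(\theta)+|p-\bar p|\big).
\]
At $\tau=-n^2$, both $p-\bar p$ and its $\tau$ derivative are $O(e^{-n^2/2})$. The function $(\theta_1-\sigma)e^\sigma$ is integrable on $(-\infty,\theta_1)$, and $m$ is nondecreasing. So Gronwall's inequality in $\tau$ yields
\begin{equation}\label{near}
\sum_{j=0}^2|\partial_\tau^j(p-\bar p)|\le Ce^\theta\big(|F-1|+o(1)+m(\theta)\big)+Ce^{-n^2/3}.
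\end{equation}

Next, $|H_\zeta-\bar H'|\le C|p-\bar p|+o(1)e^\theta$. We integrate this from $\zeta=-n^2$ and use \eqref{far}, \eqref{near} and (A2). The result is
\[
m(\theta)\le o(1)+C\int_{-\infty}^\theta e^\sigma m(\sigma)\,d\sigma\qquad\text{for }\theta\le\theta_1 .
\]
Hence $m(\theta_1)=o(1)$. By continuity in time, \eqref{near} holds on all of $\mathcal N$ with $m=o(1)$.

Finally, we integrate \eqref{Oz} from $\zeta=-n^2$. We use \eqref{dict}, \eqref{side}, \eqref{near} and (A2), together with $n^2/\Lambda\to0$ and $Y'=e^{\bar p}$. This gives
\begin{equation}\label{Oconv}
\Omega/\Lambda=Y'(\theta)+o(1),\qquad\Omega_t/\Lambda^2=Y''(\theta)+o(1)\qquad\text{uniformly on }\mathcal N.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We check the hypotheses of Proposition \ref{crit}. Let $t_0$ correspond to $\tau=\theta_1$, and let $\xi_0$ correspond to $\zeta=-h$. By \eqref{far} and \eqref{near}, $\omega$ is bounded on $\mathcal D$. For $\xi\ge\xi_*$ it equals $w$. Thus $T>t_0$ by \eqref{bkm}.

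At time $t_0$, \eqref{near}, \eqref{Oconv} and (A2) show that $v\to\bar v$ and $Z_\zeta\to Y'$ in measure on $-h\le\zeta\le0$. Both are bounded, by \eqref{tri} and \eqref{near}. Therefore
\[
\int_I|v|^2J\,d\xi=\int_{-h}^0|v|^2Z_\zeta\,d\zeta\to\int_{\theta_0}^{\theta_1}|\bar v|^2Y'\,d\theta\le\frac{\eta^2}2.
\]
Together with \eqref{tri}, this gives (H1).

By \eqref{Oconv}, $\Omega_*(t_0)=(Y'(\theta_1)+o(1))\Lambda$. In view of \eqref{choice}, the times $t_0\le t<T_1$ satisfy $\theta_1\le\tau\le\theta_1+6h/7$ for large $n$. So $[0,T_1)\times[0,\xi_0]\subset\mathcal D$, and $\omega$ is bounded there. At $\xi_0$ these times correspond to $\theta\in[\theta_0,\theta_1-h/7]$. Since $Y'$ is strictly increasing, \eqref{Oconv} gives $0<\Omega(t,\xi_0)\le\Omega_*(t_0)$. It also gives $\delta(t,\xi_0)=\bar a(\theta)-1+o(1)$, so that $|\delta(t,\xi_0)|\le\eta$. This is (H2).

Proposition \ref{crit} now yields cubic blow up, with $T=n+O(1/\Lambda)$.
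\end{proof}

The two main theorems follow by verifying (A1) and (A2).

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_0(\xi)=e^{-\xi}\rho_0'(e^{-\xi})$. Choose a smooth cutoff $0\le\chi\le1$ that equals $1$ near $\xi_*$ and is compactly supported in an open subinterval of $(0,\infty)$ on which $f_0\ge0$. For large $n$ put
\[
\bar w=\frac\chi n\,\ln(2+e^nf_0),
\]
extended by zero. Then $0\le\bar w\le2$. Let $\bar Z_n$ and $\bar\Lambda$ be the values of $Z_n$ and $\Lambda$ for $w=\bar w$. For $\xi$ slightly less than $\xi_*$,
\begin{equation}\label{mass}
\int_\xi^{\xi_*}e^{\bar wn}\ge e^n\int_\xi^{\xi_*}f_0=e^n\rho_0(e^{-\xi})>0 .
\end{equation}
Thus $\bar Z_n$ is comparable to $e^n$. So is $\bar\Lambda$, because the set $\{\bar w<1/2\}$ contributes only $O(e^{n/2})$ to $\bar Z_n$. Define
\[
M=\bar\Lambda^{-1}e^{(\bar Z_n-n)/2},\qquad\bar\omega_0(x)=M\bar w(-\ln x).
\]
This function has the required sign, support and regularity, and $M\ge e^{2n}$ for large $n$.

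Let $\|\omega_0-\bar\omega_0\|_{L^\infty}\le1$ and apply \eqref{scale}. The new data have $w=\bar w+O(e^{-2n})$ and $f=M^{-2}f_0$. Hence $Z_n=\bar Z_n+o(1)$, $\Lambda=\bar\Lambda+o(1)$, and
\[
F=(1+o(1))\,f_0\,e^{n-\bar wn}.
\]
This gives (A1).

By \eqref{mass}, the labels with $-n^2\le\zeta\le0$ form an interval $I_n$ whose length tends to zero. On $I_n$ we therefore have $\chi=1$, so that
\[
w\ge\frac{\ln2}{n}-e^{-2n},\qquad F=(1+o(1))(1-2e^{-\bar wn}).
\]
Since $d\zeta=e^{wn}d\xi$, we get $\int_{-n^2}^0e^\zeta|F-1|\,d\zeta\le o(1)+C|I_n|\to0$. This gives (A2).

Proposition \ref{approach} applies to every sequence of such perturbations. Hence one sufficiently large $n$ works for all admissible $\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
It suffices to treat an arbitrary sequence of admissible data with $B$ fixed and $M\to\infty$. Apply \eqref{scale}, and put $\xi_1=-\ln x_1$, $w_1=w(\xi_1)$ and $f_1=f(\xi_1)$. The hypotheses give
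\[
|w|,|w'|\le B,\quad w_1\ge1,\quad c\le M^2f_1\le C,\quad|f|\le Cf_1,\quad0<\xi_*-\xi_1\le C(\ln M)^{-2}.
\]
Moreover $|f'|\le Cf_1$ on $[0,\xi_1]$, and $f\ge0$ on $[\xi_1,\xi_*]$.

Let $\mu=\max_{[0,\xi_*]}w\in[1,B]$. The function $w$ is Lipschitz, and the set $\{w<1/2\}$ contributes $O(e^{t/2})$ to $Z^0$ and $Z^0_t$. So there is $t_B$ such that, at $\xi_*$ and for $t\ge t_B$,
\[
ce^{\mu t}/t\le Z^0\le Ce^{\mu t},\qquad Z^0/4\le Z^0_t\le BZ^0 .
\]
Choose $n\ge t_B$ solving
\[
f_1e^{Z^0(n,\xi_*)}=e^{w_1n}\,Z^0_t(n,\xi_*)^2 .
\]
A solution exists for large $M$, since the left side is the smaller one at $t_B$ and the larger one at infinity. Taking logarithms, we find $Z_n=2\ln M+O(n)$. It follows that $n\to\infty$ and
\[
Z_n=(2+o(1))\ln M,\qquad e^{\mu n}\le Cn\ln M,\qquad\mu n=(1+o(1))\ln\ln M .
\]
By the choice of $n$, $F=(f/f_1)e^{(w_1-w)n}$. Thus (A1) holds, with a larger constant.

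We have $w\ge1/2$ on a neighborhood of $\xi_1$ of fixed size. So the labels with $-n^2\le\zeta\le0$ satisfy $|\xi-\xi_1|\le Cn^2e^{-n/2}$. For these labels, $F=1+o(1)$ if $\xi\le\xi_1$, and $0\le F\le C$ if $\xi\ge\xi_1$. The layer $[\xi_1,\xi_*]$ has length at most
\[
Ce^{\mu n}(\ln M)^{-2}\le Cn/\ln M\to0
\]
in the variable $\zeta$. This gives (A2).

By Proposition \ref{approach}, the rescaled solution has cubic blow up at time $n+o(1)$. Undoing \eqref{scale}, we obtain $T=(1+o(1))\ln\ln M/(\mu M)$. Since $\mu M=\max_{[x_*,1]}\omega_0$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHL} B.~Chen, D.~Huang and X.~Li, \emph{Novel self-similar finite-time blowups with singular profiles of the 1D Hou--Luo model and the 2D Boussinesq equations: a numerical investigation}, preprint arXiv:2604.01868

\bibitem{CH} J.~Chen and T.~Y.~Hou, \emph{Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data}, Part I: Analysis, arXiv:2210.07191; Part II: Rigorous numerics, arXiv:2305.05660

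\bibitem{CHH} J.~Chen, T.~Y.~Hou and D.~Huang, \emph{Asymptotically self-similar blowup of the Hou--Luo model for the 3D Euler equations}, Ann. PDE {\bf 8} (2022), Paper 24

\bibitem{six} K.~Choi, T.~Y.~Hou, A.~Kiselev, G.~Luo, V.~\v{S}ver\'ak and Y.~Yao, \emph{On the finite-time blowup of a one-dimensional model for the three-dimensional axisymmetric Euler equations}, Comm. Pure Appl. Math. {\bf 70} (2017), 2218--2243; arXiv:1407.4776

\bibitem{CKY} K.~Choi, A.~Kiselev and Y.~Yao, \emph{Finite time blow up for a 1D model of 2D Boussinesq system}, Comm. Math. Phys. {\bf 334} (2015), 1667--1679; arXiv:1312.4913

\bibitem{HR} V.~Hoang and M.~Radosz, \emph{Singular solutions with vorticity control for a nonlocal system of evolution equations}, arXiv:1610.08955

\bibitem{HouLiu} T.~Y.~Hou and P.~Liu, \emph{Self-similar singularity of a 1D model for the 3D axisymmetric Euler equations}, Res. Math. Sci. {\bf 2} (2015); arXiv:1407.5740

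\bibitem{HuangLi} D.~Huang and X.~Li, \emph{Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model}, preprint arXiv:2611.37084

\bibitem{KS} A.~Kiselev and V.~\v{S}ver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. {\bf 180} (2014), 1205--1220

\bibitem{LH} G.~Luo and T.~Y.~Hou, \emph{Potentially singular solutions of the 3D axisymmetric Euler equations}, Proc. Natl. Acad. Sci. USA {\bf 111} (2014), 12968--12973

\end{thebibliography}
\end{document}
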